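\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\Hs}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\LE}{\Lambda^{\mathrm E}}

\title{An expansion estimate for every dispersing planar billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The statistical theory of dispersing billiards rests on an expansion estimate
for short unstable curves. De Simoi and T\'oth proved it for tables with corner
points, no cusps and bounded horizon. Brown and N\'andori proved it, or a
substitute for it, for non-degenerate tables with unbounded horizon.

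We prove the estimate for every dispersing planar table, with no condition on
corners or corridors. If there are cusps, it is false for the billiard map, and
we prove it for the map that treats each visit to a cusp as a single step.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic map $F$ with singularities stretches an unstable curve, but it also
cuts it, and the statistical theory of such maps needs the stretching to prevail.
Let $W$ be a short unstable curve, let $W_i$ be the pieces into which the
singularities of $F^n$ divide it, and let $\Lambda_{i,n}$ be the least expansion
of $F^n$ along $W_i$ in a suitable norm. The \emph{$n$-step expansion estimate}
reads
\begin{equation}\label{e_intro}
 \lim_{\delta\to0}\ \sup_{|W|\le\delta}\ \sum_i\frac1{\Lambda_{i,n}}<1 .
\end{equation}
Together with distortion bounds it yields the Growth Lemma, on which the proofs
of exponential decay of correlations are built \cite{Y,Ch,CM,CZ}.

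For dispersing billiards with smooth boundary, \eqref{e_intro} is classical
\cite{CM}. De Simoi and T\'oth \cite{DST} proved it for tables with corner points
under three assumptions: only two walls meet at each corner, there are no cusps,
and the horizon is bounded. Brown and N\'andori \cite{BN} extended this to
unbounded horizon when no corner point lies on the side of a corridor. For the
remaining tables without cusps they made two further assumptions: each side of
each corridor contains a single boundary point of the table, and at a corner
point of this kind no wall is tangent to the corridor. Under these they proved a
growth inequality with exponent $q<1$, which can replace \eqref{e_intro}. They
left open whether the two assumptions can be removed, and whether the weighted
form of \eqref{e_intro} due to Chernov and Zhang \cite{CZ} holds. In the presence
of cusps $F$ is not uniformly hyperbolic, and one studies an induced map instead,
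following Chernov and Markarian \cite{CM2}. We know of no expansion estimate that
allows cusps together with arbitrary corners or corridors.

In this paper we remove all of these assumptions. For every dispersing table we
bound the left side of \eqref{e_intro} by $Cn\Lambda_*^{-n}$, where $\Lambda_*>1$
is the rate of uniform hyperbolicity. The map is the billiard map if there are no
cusps, and the induced map otherwise. The norm is the Euclidean one multiplied by
$(\cos\vf)^{1/4}$, where $\vf$ is the angle of reflection. Without such a factor
the sum can be infinite (Remark~\ref{r_sharp}). We then return to the Euclidean
norm and obtain, again for every table, the Chernov--Zhang condition for an
iterate and the growth inequality of \cite{BN}.

We take from \cite{DST} the separation of regular from nearly grazing pieces, and
the insight that regular pieces multiply only linearly. Their analysis of active
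quadrants becomes here the statement that a regular trajectory crosses a nearby
reference trajectory at most once. In this form it needs no description of the
singularity set, and a long flight in a corridor is just one way of crossing. The
factor $(\cos\vf)^{1/4}$ makes long flights summable. Our estimate in a cusp is a
rough form of the asymptotics found in \cite{CM2}; we prove it from scratch, by
comparison with an explicit Jacobi field.

\section{Definitions}

A \emph{table} $Q$ is the closure of a connected open subset of $\mathbb T^2$ (a
bounded planar table is placed in a large torus). Its boundary is a nonempty
finite union of compact $C^3$ arcs, the \emph{walls}, which meet only at their
endpoints. Each wall has $Q$ on exactly one side and bends away from $Q$, with
curvature $\K>0$ up to the endpoints. \emph{We assume nothing else.}

We lift $Q$ to the plane and write $O$ for its open complement. Near an endpoint
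the walls cut out any number of sectors, which belong alternately to $Q$ and to
$O$. Those of $O$ have positive angle, because the walls are dispersing. A sector
of $Q$ with angle zero is a \emph{cusp}. A \emph{corridor} is a maximal open strip
contained in $Q$. It is \emph{mixed} if some wall touches one of its sides
tangentially and some wall touches the other side transversally.

Every component of $O$ contains a disc of a fixed radius. We subdivide the walls
so that each is shorter than this radius and turns by less than $\pi/4$. We also
arrange that the two walls of a cusp are graphs over the same interval $[0,x_*]$
of their common tangent, where $x_*$ is any sufficiently small number.
Subdivision splits a short curve in at most two, and it can only increase the
quantities estimated in our theorems, so no generality is lost. The letters $c,C$
denote positive constants that may change from line to line. They never depend on
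the parameters $n$ and $k_0$ introduced below.

The phase space $\M$ is the disjoint union of the rectangles
$\Gamma\times[-\pi/2,\pi/2]$ over all walls $\Gamma$, with coordinates $(r,\vf)$.
The arc length $r$ runs with $Q$ on the left. The angle $\vf$ from the normal to
the outgoing velocity, and the direction $\theta$ of this velocity, are measured
clockwise, so that $d\theta=\K\,dr+d\vf$. Increasing $r$ moves the base point to
the right of the outgoing ray and to the left of the incoming one. By a
\emph{flight} we mean a segment of trajectory between interior points of two
walls, transversal to both and not meeting $\partial Q$ elsewhere. We write $\tau$
for its length and $F$ for the billiard map. We use the two norms
\[
 |v|=\K|dr|+|d\vf|,\qquad \|v\|=(\cos\vf)^{1/4}|v| .
\]
The first is uniformly equivalent to the Euclidean norm, and we measure lengths
with it.

A vector is \emph{increasing} if $dr\,d\vf\ge0$. For such a vector put
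$Y=\cos\vf\,|dr|$, $\Theta=|d\theta|=|v|$ and $\rho=Y/\Theta$. Its image under
$dF$ is increasing, and the corresponding (primed) quantities obey the Jacobi
equations \cite[Chapter 3]{CM}
\begin{equation}\label{e_jacobi}
 Y'=Y+\tau\Theta,\qquad \Theta'=\Theta+R'Y',\qquad
 \text{where } R=\frac{2\K}{\cos\vf}.
\end{equation}
Consequently
\begin{equation}\label{e_rho}
 \frac{\Theta'}{\Theta}=1+R'(\rho+\tau),\qquad
 \frac1{\rho'}=\frac1{\rho+\tau}+R' .
\end{equation}

A flight between the two walls of a cusp is a \emph{cusp flight}. Very short
flights occur only near the vertex of a sector of $Q$ with angle less than $\pi$.
Fix a small $t_0>0$. A \emph{corner flight} is a flight shorter than $t_0$ that is
not a cusp flight. It takes place near the vertex of a sector with angle in
$(0,\pi)$, and it does not involve the walls of a cusp.

Let $\mathcal C(z)$ be the usual cone $\K\le d\vf/dr\le\K+\cos\vf/\tau_-$, where
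$\tau_-$ is the length of the flight arriving at $z$. It contains the image of the
increasing cone, and $1/\rho\le R+1/\tau_-$ on it. If $z$ is preceded by exactly
$l\ge0$ consecutive corner flights, the \emph{unstable cone} at $z$ is
$dF^l\mathcal C(F^{-l}z)$. Vectors in the closure of the union of these cones are
\emph{unstable}, and a \emph{u-curve} is an open $C^1$ arc in the interior of $\M$
with unstable tangents. This class is invariant, and $r,\vf,\theta$ are strictly
monotone along a u-curve. The convention about corner flights serves only to
ensure the following standard fact (cf.\ \cite[Lemma 9.1]{Ch}), which \cite{DST}
also uses.

\begin{lem}[Corner series]\label{l_corner}
The number of consecutive corner flights is bounded. If $v$ is unstable and its
flight is not a cusp flight, then $|dFv|\ge c(1+\tau)|v|/\cos\vf'$.
\end{lem}

Let $\hM$ be the set of points that do not start a cusp flight. A \emph{step} is a
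flight from $z\in\hM$, followed by the maximal sequence of $N\ge0$ cusp flights.
Its collisions are $z_j=F^{j+1}z$ for $0\le j\le N$, with angles $\vf_j$, and we
put $Gz=z_N$. Thus $G$ is the first return map to $\hM$, and \emph{$G=F$ if there
are no cusps}. By \eqref{e_rho}, $\Theta$ never decreases, and every flight of
length at least $t_0$ multiplies it by at least $1+c$. So Lemma~\ref{l_corner}
gives $\Lambda_*>1$ such that
\begin{equation}\label{e_hyp}
 |dG^nv|\ge c\Lambda_*^n|v|\qquad\text{for all unstable $v$.}
\end{equation}
We fix any $\Lambda_*$ with this property.

The \emph{homogeneity strips} are $\Hs_0=\{|\vf|<\pi/2-k_0^{-2}\}$ and
$\Hs_{\pm k}=\{(k+1)^{-2}<\pi/2\mp\vf<k^{-2}\}$ for $k\ge k_0$. Let $W\subset\hM$
be a u-curve. Its \emph{pieces of order $n$} are the maximal open arcs
$W_i\subset W$ on which the first $n$ steps are defined and visit a fixed sequence
of lifted walls and of strips. Thus we cut at every collision, including those
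inside cusps. A piece is \emph{regular} if all collisions of these steps lie in
$\Hs_0$, and \emph{nearly grazing} otherwise. With $v$ ranging over the tangent
vectors of $W_i$, set
\[
 \Lambda_{i,n}=\inf\frac{\|dG^nv\|}{\|v\|},\qquad
 \LE_{i,n}=\inf\frac{|dG^nv|}{|v|},\qquad
 w_{i,n}=\sup\frac{|v|}{\|dG^nv\|}.
\]
Then
\begin{equation}\label{e_w}
 1/\LE_{i,n}\le w_{i,n},\qquad
 1/\Lambda_{i,n}\le w_{i,n}\sup_{W_i}(\cos\vf)^{1/4}.
\end{equation}

For a lifted wall $A$, let $W(A)$ be the set of points of $W$ whose flight ends on
$A$. If this set is nonempty, put $\tau_A=1+\inf_{W(A)}\tau$. For a \emph{scale}
$L\in\{1,2,4,\dots\}$, let $\A_L$ be the set of walls with $L\le\tau_A<2L$. Our
results follow from three lemmata.

\begin{lem}[Flights]\label{l_flights}
For every u-curve $W$ the following hold.
\begin{enumerate}[(a)]
\item $\#\A_L\le C\min\{L,\,1+|W|L^2\}$ and $\sum_{A\in\A_L}|W(A)|\le C/L$.
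\item $\sum_A\tau_A^{-1}\sup_{W(A)}(\cos\vf)^{1/4}\le C$.
\item If no corridor is mixed then, for all but at most $C$ scales $L$, every
flight from $W$ to a wall of $\A_L$ ends with $\cos\vf'\le CL^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{lem}[One step]\label{l_step}
Let $\tau$ be the length of the first flight of a step, and let
$s=\min_{0\le j\le N}\cos\vf_j$.
\begin{enumerate}[(a)]
\item $\|dGv\|\ge c(1+\tau)(N+1)^{21/20}s^{-11/20}|v|$ for unstable $v$. Moreover,
$N$ is bounded in terms of a lower bound for $s$.
\item For every $\kappa\ge1$, the sum of $w_{i,1}$ over the pieces
$W_i\subset W(A)$ on which $s\le\kappa^{-2}$ is at most $C\kappa^{-1/10}/\tau_A$.
\end{enumerate}
\end{lem}

Combine Lemma~\ref{l_step}(b), for $\kappa=1$ and for $\kappa=k_0$, with
Lemma~\ref{l_flights}(b) and \eqref{e_w}. We obtain a constant $B\ge1$, independent
of $k_0$, such that every u-curve in $\hM$, of any length, satisfies
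\begin{equation}\label{e_B}
 \sum_i\frac1{\Lambda_{i,1}}\le B,\qquad
 \sum_{i\text{ nearly grazing}}\frac1{\Lambda_{i,1}}\le Bk_0^{-1/10}.
\end{equation}
Applying \eqref{e_hyp} to $n-1$ steps and Lemma~\ref{l_step}(a) to the last one, we
also get
\begin{equation}\label{e_hypw}
 \|dG^nv\|\ge c\Lambda_*^n\|v\| .
\end{equation}

\begin{lem}[Regular pieces]\label{l_regular}
For every $n$ and $k_0$ there is $\delta>0$ with the following property. If
$|W|\le\delta$ and $V$ is the image under $G$ of a regular piece of $W$ of order
one, then the sum of $1/\Lambda_{i,n-1}$ over the regular pieces of $V$ of order
$n-1$ is at most $Cn\Lambda_*^{-n}$.
\end{lem}

All four lemmata are proved in the next section.

\begin{mthm}
Let $Q$ be any dispersing table. There is $C>0$ such that, for every $n\ge1$ and
every $k_0$ that is large enough in terms of $n$,
\[
 \lim_{\delta\to0}\ \sup_{|W|\le\delta}\ \sum_i\frac1{\Lambda_{i,n}}
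 \le Cn\Lambda_*^{-n}.
\]
In particular $G$ satisfies \eqref{e_intro} for all large $n$. If $Q$ has no
cusps, so does the billiard map.
\end{mthm}

\begin{proof}
Let $k_0\ge(B\Lambda_*)^{10n}$, and let $|W|\le\delta$ with $\delta$ as in
Lemma~\ref{l_regular}. For a piece $W_j$ of order one, let $S_j$ be the sum of
$1/\Lambda_{i,n-1}$ over the pieces of $GW_j$ of order $n-1$. By the chain rule,
the sum of $w_{i,n}$ over the pieces of order $n$ inside $W_j$ is at most
$w_{j,1}S_j$.

By \eqref{e_B} we always have $S_j\le B^{n-1}$. Sorting the nearly grazing pieces
of $GW_j$ by their first nearly grazing step, we see that they contribute at most
$nB^nk_0^{-1/10}\le n\Lambda_*^{-n}$ to $S_j$. So if $W_j$ is regular,
Lemma~\ref{l_regular} gives $S_j\le Cn\Lambda_*^{-n}$. Now apply
Lemma~\ref{l_step}(b), with $\kappa=1$ to the regular $W_j$ and with $\kappa=k_0$ to
the others. For every wall $A$ we obtain
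\begin{equation}\label{e_wall}
 \sum_{W_i\subset W(A)}w_{i,n}
 \le\frac C{\tau_A}\bigl(n\Lambda_*^{-n}+B^{n-1}k_0^{-1/10}\bigr)
 \le\frac{Cn\Lambda_*^{-n}}{\tau_A}.
\end{equation}
Summing over $A$ with the help of \eqref{e_w} and Lemma~\ref{l_flights}(b)
completes the proof.
\end{proof}

The same bound controls the unweighted norm.

\begin{thm}\label{t_euclid}
Let $Q$ be any dispersing table. Let $k_0$ be large enough in terms of $n$, let
$W$ be short enough in terms of $n$ and $k_0$, and write $V_i=G^nW_i$.
\begin{enumerate}[(a)]
\item For every $q\in(0,1)$ there is $C_q$, independent of $n$, such that
\begin{equation}\label{e_CZ}
 \sum_i\Bigl(\frac{|W|}{|V_i|}\Bigr)^q\frac{|W_i|}{|W|}
 \le C_q(n\Lambda_*^{-n})^q .
\end{equation}
Moreover, for every $\eps>0$, the points of $\bigcup_iW_i$ that are mapped within
$\eps$ of an endpoint of their $V_i$ (along $V_i$) have total length at most
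\begin{equation}\label{e_growth}
 C_q(n\Lambda_*^{-n})^q\,\eps^q|W|^{1-q}.
\end{equation}
\item If no corridor is mixed, in particular if the horizon is bounded, then
$\sum_i1/\LE_{i,n}\le Cn\Lambda_*^{-n}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $a_L$ and $b_L$ be the sums of $1/\LE_{i,n}$ and of $|W_i|/|W|$ over the pieces
whose first flight ends on a wall of $\A_L$. By \eqref{e_w}, \eqref{e_wall} and
Lemma~\ref{l_flights}(a),
\begin{equation}\label{e_ab}
 a_L\le Cn\Lambda_*^{-n}\min\{1,\,L^{-1}+|W|L\},\qquad
 b_L\le\min\{1,\,C/(|W|L)\}.
\end{equation}
H\"older's inequality on each scale gives
\begin{multline*}
 \sum_i\Bigl(\frac{|W_i|}{|W|}\Bigr)^{1-q}(\LE_{i,n})^{-q}
 \le\sum_Lb_L^{1-q}a_L^q\\
 \le C(n\Lambda_*^{-n})^q\Bigl[\sum_{L\le1/|W|}(L^{-1}+|W|L)^q
 +\sum_{L>1/|W|}(|W|L)^{q-1}\Bigr].
\end{multline*}
The bracket consists of geometric series and is bounded in terms of $q$. Now
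\eqref{e_CZ} follows from $|V_i|\ge\LE_{i,n}|W_i|$. The bound \eqref{e_growth}
follows because $W_i$ contributes at most
$\min\{|W_i|,2\eps/\LE_{i,n}\}\le|W_i|^{1-q}(2\eps/\LE_{i,n})^q$.

For (b), the exceptional scales of Lemma~\ref{l_flights}(c) contribute at most
$Cn\Lambda_*^{-n}$, by \eqref{e_ab}. For the other scales, Lemma~\ref{l_step}(b) with
$\kappa=\max\{1,cL^{1/4}\}$ gives $a_L\le CB^{n-1}L^{-1/40}$. So those with
$L\ge L_0:=(B\Lambda_*)^{40n}$ contribute at most $C\Lambda_*^{-n}$. By \eqref{e_ab},
the scales below $L_0$ contribute at most $Cn\Lambda_*^{-n}(1+|W|L_0)$, and we may
assume that $|W|\le1/L_0$.
\end{proof}

Part (b) contains the main theorem of \cite{DST} and the expansion estimate of
\cite{BN}.

\begin{rmk}\label{r_sharp}
Inducing is necessary if there is a cusp. Take the rays from one point at distance
$x$ from the vertex, nearly perpendicular to the wall. For fixed $n$, the
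quantities $\rho,\tau,\vf$ tend to zero with $x$ along the next $n$ flights. By
\eqref{e_rho}, the expansion of $F^n$ tends to $1$ in both norms. Hence \emph{the
billiard map satisfies \eqref{e_intro} in the norm $\|\cdot\|$, for some $n$ and
$k_0$, if and only if the table has no cusps.}

Nor can the hypothesis in Theorem~\ref{t_euclid}(b) be dropped. Suppose one side of
a corridor is touched at a smooth point of $\partial Q$, and the other at a corner
where exactly two walls meet, one of them transversal to the corridor. Choose the
direction along the corridor that hits this wall from the front. Let $W$ be an
arbitrarily short arc of the curve $d\vf=\K\,dr$ ending at the corresponding
grazing point. Its rays enter the corridor at all small angles. So for every large
$m$ some of them hit the $m$-th translate of the transversal wall, with
$\tau\le Cm$ and $\cos\vf'\ge c$. By \eqref{e_rho},
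$\sum_i1/\LE_{i,1}\ge\sum_m c/m=\infty$.
\end{rmk}

\begin{rmk}
Chernov and Zhang \cite{CZ} derive exponential decay of correlations, for a mixing
system, from five conditions. The last one, (H.5), asks that the sum in
\eqref{e_CZ} be less than $1$. The other four concern hyperbolicity,
singularities, distortion and absolute continuity. Brown and N\'andori use these
four as standard facts for tables with corner points (see \cite[Section 9]{Ch}),
and replace (H.5) by a growth inequality \cite{BN}. Theorem~\ref{t_euclid} gives
(H.5) for an iterate. It also gives their inequality, which is \eqref{e_growth}
for large $n$, since standard pairs have densities comparable to a constant.

We do not reprove the other conditions. Granting them, as in \cite{DST,BN},
exponential decay of correlations and the central limit theorem hold for the
tables of \cite{BN} without any assumption on corridors. For tables with cusps we
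have not checked the distortion bounds, and we claim no statistical consequence.
\end{rmk}

\section{Proof of the technical lemmata}

\begin{proof}[Proof of Lemma~\ref{l_corner}]
Consider $l$ consecutive corner flights in a sector of angle $\gamma\in(0,\pi)$,
the first of which is not preceded by a corner flight. At the collisions
$j=0,\dots,l$, let $\psi_j\in(0,\pi)$ be the angle between the velocity and the
tangent to the wall that points towards the vertex. Then $\cos\vf_j=\sin\psi_j$.
The difference $\psi_{j+1}-\psi_j$ is the angle between the two tangent lines. It
exceeds $\gamma$, and it tends to $\gamma$ as $t_0\to0$. So $l\gamma<\pi$, which
proves the first claim. Only finitely many pairs $(l,\gamma)$ occur. Hence, for
small $t_0$, we have $\psi_l-\psi_0\le\pi-2c_1$, where $c_1\in(0,\pi/2)$ is smaller
than every such $\gamma$.

By \eqref{e_rho}, the second claim is clear if $\tau\ge t_0$ or
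$\cos\vf'\ge\sin c_1$. Otherwise the flight is the last one of a series as above,
with $\psi_l>\pi-c_1$. Then $c_1<\psi_j<\pi-\gamma$ for all $j<l$. The flight
preceding the series has length at least $t_0$, so \eqref{e_rho} gives
$1/\rho_{l-1}\le1/t_0+\sum_{j<l}R_j\le C$. The claim now follows from
\eqref{e_rho}. It extends to the closure of the cones by continuity.
\end{proof}

The next lemma allows us to count itineraries instead of pieces.

\begin{lem}\label{l_arc}
For every u-curve $W$ and lifted wall $A$, the set $W(A)$ is an open arc or is
empty. Consequently, so is the set of points of $W$ that hit a prescribed finite
sequence of lifted walls in prescribed strips.
\end{lem}

\begin{proof}
Distinct rays of $W$ are disjoint. Indeed, ignoring obstacles, a given point of the
plane can be reached from a subinterval of the short convex base wall. As $r$
increases along this interval, the direction to the point turns counterclockwise,
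whereas along $W$ the direction $\theta$ turns clockwise.

Clearly $W(A)$ is open. Take two of its points. Their flights, together with arcs
of the base wall and of $A$, form a Jordan curve in $Q$. The domain $\Sigma$ that
it bounds lies in the convex hull of two short walls, so it is too thin to contain
a component of $O$. Hence $\Sigma$ misses $O$, and therefore it misses
$\partial Q$. Every intermediate ray of $W$ enters $\Sigma$. It cannot meet the two
flights or return to the base wall, so it reaches $A$. It is not tangent to $A$,
for then it would stay in $\Sigma$ and would have to meet the convex arc $A$ again.

The last statement follows by induction, since $\vf$ is monotone on u-curves.
\end{proof}

We now describe long flights. For smooth tables this is classical
\cite[Section 4.10]{CM}. The argument below does not depend on how the walls touch
a corridor.

\begin{lem}\label{l_corridor}
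There are finitely many \emph{corridor points} in $\M$ with the following property.
Given disjoint small neighbourhoods of them, there is $T$ such that every flight
longer than $T$ starts in one of these neighbourhoods. For each corridor point $z$
there are Cartesian coordinates in which the ray of $z$ is the positive $x$-axis
and a strip $0<y<d$ is a corridor. A flight longer than $T$ that starts near $z$
has slope $u>0$, starts at a height in $[-Cu,0]$, ends at a height in $[d,d+Cu]$,
and has horizontal extent $d/u+O(1)$.
\end{lem}

\begin{proof}
Let $z\in\M$. If its ray meets $O$, then flights starting near $z$ are bounded.
Otherwise the ray is not dense in the torus, so it is periodic and its whole line
misses $O$. Take this line as the $x$-axis, with the origin at the base point, so
that a sector of $O$ at the origin lies in $y<0$. Let $d\ge0$ be maximal such that
the strip $0\le y\le d$ misses $O$. By periodicity, a sector of $O$ touches the
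line $y=d$ from above.

Both sectors have positive angle and repeat periodically. So there are $h,D>0$ such
that every connected subset of $Q$ contained in $-h<y<0$, or in $d<y<d+h$, has
horizontal extent at most $D$.

Consider a flight starting close to $z$, and thus with small slope. If it lies on
the axis, it ends within one period. If not, and $d=0$, its horizontal extent is at
most $2D$. If $d>0$, it starts at height at most $0$, and its extent is at most $D$
unless it enters the corridor. In that case it enters within horizontal distance
$D$, crosses the corridor, and ends within a further distance $D$. This gives the
stated estimates, which also force the starting point to tend to $z$ as
$\tau\to\infty$. The lemma follows by compactness of $\M$. We keep only those
points $z$ near which flights are unbounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_flights}]
Bounded scales involve a bounded number of walls, and $|W|\le C$. So we may assume
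that $L$ is large. For $A\in\A_L$, the length $\tau$ varies by $O(1)$ on the arc
$W(A)$, which therefore lies near a single corridor point. We treat each corridor
point $z$ separately, taking a small box as its neighbourhood.

The slopes $u$ of the flights to walls of $\A_L$ lie in $[c/L,C/L]$. Since $W$ is
parametrized by arc length through $\theta$, these flights occupy a length at most
$C/L$ of $W$, and their slopes vary by at most $C\min\{1/L,|W|\}$. Hence $d/u$
varies by at most $C\min\{L,|W|L^2\}$. The landing points lie within $O(1)$ of a
segment of this length, which proves (a).

Suppose that $z$ is grazing. At distance $\ell$ from the origin the base wall has
height at most $-c\ell^2$. So a long flight starts at $\ell\le C\sqrt u$, with
$\cos\vf\le CL^{-1/2}$. By (a), the scale $L$ contributes at most $CL^{-1/8}$ to the
sum in (b), and this is summable. If the corridor is not mixed, then all walls
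touching its far side do so tangentially. The same argument at the landing point
gives $\cos\vf'\le CL^{-1/2}$.

Suppose that $z$ is not grazing. We show that only boundedly many scales occur,
which completes the proof of (b) and (c). The base wall is transversal to the axis,
so it ends at the origin. One sector of $Q$ at the origin contains the side $y>0$
and has angle at least $\pi$. Any other sector of $Q$ there is separated from the
axis by sectors of $O$, so long flights cannot start in it. Thus the base wall
borders the large sector. Flights arriving near $z$ then have length at least $c$,
and so $\rho\ge c$ for unstable vectors near $z$.

It follows that, along the arc of $W$ inside the box, the height $y$ of the base
point and the slope $u$ satisfy $dy/du\ge c$. If two long flights have slopes $u<u'$
and starting heights $y,y'$, then $c(u'-u)\le y'-y\le Cu$ by
Lemma~\ref{l_corridor}. So $u'\le Cu$, as required.
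\end{proof}

Next we study a step with $N\ge1$. Place the vertex of the cusp at the origin, with
the two walls over $0\le x\le x_*$. At the collision $z_j$, let $x_j$ be the
abscissa, $y_j$ the distance from the axis, and $\alpha_j$ the angle between the
wall and the axis. Define $\psi_j$ as in the proof of Lemma~\ref{l_corner}, so that
$\cos\vf_j=\sin\psi_j$. Then $\beta_j=\psi_j+\alpha_j$ is the angle between the
outgoing velocity and the negative $x$-direction. For $j<N$,
\begin{equation}\label{e_cusp}
 \psi_{j+1}=\beta_j+\alpha_{j+1},\qquad
 \tau_j\sin\beta_j=y_j+y_{j+1},\qquad
 \tau_j\cos\beta_j=x_j-x_{j+1}.
\end{equation}
Choose $m$ with $x_m=\mu:=\min_jx_j$.

\begin{lem}\label{l_cusp}
We have $\sin\psi_0\le Cx_0$ and $\mu\ge cx_0^{1.51}$. Every solution of
\eqref{e_jacobi} along $z_0,\dots,z_N$ with $Y_0>0$ and $\Theta_0\ge R_0Y_0$
satisfies
\[
 \min\{\Theta_m,\,Y_m/\mu\}\ge\frac{c\,Y_0}{x_0^{0.98}\sin\psi_0}.
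\]
The same statements hold for the time-reversed series.
\end{lem}

\begin{proof}
The incoming flight, traced backwards, and the ray leaving $z_N$ both reach the
mouth $x=x_*$ while staying between the two walls. We use nothing else about the
ends of the series, so the situation is symmetric under time reversal. In
particular $\psi_0-\alpha_0<\pi/2<\beta_N$. If $2x_0\le x_*$, the incoming flight is
between the walls at abscissa $2x_0$, whence $\psi_0-\alpha_0\le Cx_0$. If
$2x_0>x_*$ this bound is trivial. Thus $cx_0\le\beta_0\le Cx_0$.

Put $t=0.99$. We fix a small $\beta_*>0$ and then take $x_*$ small, so that
$\alpha_j\le\beta_*/2$ and each relation $\sim$ below holds with a ratio in
$(t,1/t)$. Note that $\alpha_j\sim\K_jx_j$ and $y_j\sim\alpha_jx_j/2$. Let $J$ be
the first index with $\psi_J\ge\beta_*$. Then $x_0>\dots>x_J$ and $J\le m$.

\emph{Depth.} For $j<J$, \eqref{e_cusp} gives
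$x_j-x_{j+1}\le(\alpha_jx_j+\alpha_{j+1}x_{j+1})/(2t\beta_j)$, that is,
\[
 \frac{x_j}{x_{j+1}}\le\frac{1+b_j}{1-a_j},\qquad
 a_j=\frac{\alpha_j}{2t\beta_j}<\frac1{2t},\qquad
 b_j=\frac{\alpha_{j+1}}{2t\beta_j}.
\]
Since $\beta_j\ge\alpha_0+\dots+\alpha_j\ge c(j+1)x_j$, both $a_j$ and $b_j$ are
$O(1/(j+1))$. From $\beta_{j+1}=\beta_j+2\alpha_{j+1}$ we get
$4tb_j=\log(\beta_{j+1}/\beta_j)+O((j+1)^{-2})$, and also
$4ta_j\le\log(\beta_j/\beta_{j-1})$ for $j\ge1$. Therefore
\[
 \log\frac{x_0}{x_J}\le C+\sum_{j<J}(a_j+b_j)
 \le C+\frac1{2t}\log\frac{\beta_J}{\beta_0},
\]
and $x_J\ge cx_0^{1+1/(2t)}\ge cx_0^{1.51}$. For $J\le j<m$ we have
$\beta_*\le\beta_j\le\pi/2$. Hence $1-x_{j+1}/x_j\le C\alpha_j$, and this is at most
$1/2$ if $x_*$ is small. Since $\sum_{j<m}\alpha_j\le\pi$, we conclude that
$\mu\ge cx_J$.

\emph{Expansion.} For $j\le J$, the pair $Y_j^*=x_j\psi_j$, $\Theta_j^*=\beta_j$
solves \eqref{e_jacobi} exactly if $R_j$ and $\tau_j$ are replaced by
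\[
 R_j^*=\frac{2\alpha_j}{x_j\psi_j},\qquad
 \tau_j^*=\frac{\alpha_jx_j+\alpha_{j+1}x_{j+1}-(x_j-x_{j+1})\beta_j}{\beta_j}.
\]
For $j<J$ the angles $\beta_j$ and $\psi_{j+1}$ are below $2\beta_*$. So
$R_{j+1}^*\sim R_{j+1}$ and, by \eqref{e_cusp},
$\tau_j^*\sim(y_j+y_{j+1})/\beta_j\sim\tau_j$.

Consider first the solution of the true equations with initial data
$(Y_0^*,\Theta_0^*)$. By \eqref{e_rho} and induction,
$\rho_j\ge t\rho_j^*$, where $\rho_j^*=Y_j^*/\Theta_j^*$. Bernoulli's inequality
then gives
\[
 \frac{\Theta_{j+1}}{\Theta_j}\ge1+t^2R_{j+1}^*(\rho_j^*+\tau_j^*)
 \ge\Bigl(\frac{\beta_{j+1}}{\beta_j}\Bigr)^{t^2}.
\]
Hence $\Theta_J\ge\beta_0^{1-t^2}\beta_*^{t^2}\ge cx_0^{0.02}$ and
$Y_J\ge t\rho_J^*\Theta_J\ge c\mu x_0^{0.02}$.

The initial data in the statement dominate $cY_0(x_0\psi_0)^{-1}(Y_0^*,\Theta_0^*)$
in both components, because $\beta_0\le Cx_0$. The equations \eqref{e_jacobi} are
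linear with positive coefficients, so this domination persists. Finally, $Y_j$ and
$\Theta_j$ increase with $j$, and $\psi_0\le C\sin\psi_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_step}]
(a) For $N=0$ this follows from Lemma~\ref{l_corner}. Let $N\ge1$. The first flight
has length at least $t_0$, so $Y_0\ge c(1+\tau)|v|$.

Let $(\tilde Y,\tilde\Theta)$ solve the Jacobi equations along the reversed series:
\[
 \tilde Y_N=1,\quad\tilde\Theta_{N+1}=0,\quad
 \tilde\Theta_j=\tilde\Theta_{j+1}+R_j\tilde Y_j,\quad
 \tilde Y_{j-1}=\tilde Y_j+\tau_{j-1}\tilde\Theta_j .
\]
The Wronskian $\Theta_j\tilde Y_j+Y_j\tilde\Theta_{j+1}$ does not depend on $j$, and
it equals $\Theta_N$ for $j=N$. So $\Theta_N\ge\Theta_m\tilde Y_m$. Write
$s_j=\sin\psi_j$ and $\bar x=\max\{x_0,x_N\}$. Applying Lemma~\ref{l_cusp} in both
directions gives
\[
 \Theta_N\ge\frac{c\,Y_0\,\mu}{\bar x^{1.96}s_0s_N},\qquad
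 s_0,s_N\le C\bar x,\qquad \bar x\le C\mu^{1/1.51}.
\]
The angles $\psi_j$ increase by at least $c\mu$ at each flight. Hence $N+1\le C/\mu$
and $s=\min\{s_0,s_N\}$. Whichever of the two is the minimum,
$s^{11/20}s_N^{1/4}/(s_0s_N)\ge c\bar x^{-1.2}$. Therefore
\[
 s^{11/20}\|dGv\|\ge cY_0\,\mu\,\bar x^{-3.16}\ge cY_0\,\mu^{-21/20}
 \ge c(1+\tau)(N+1)^{21/20}|v|,
\]
where we used $3.16/1.51>2.05$. Moreover $N\le C/\mu\le Cs^{-1.51}$.

(b) Let $I_j$ be the set of points of $W(A)$ with $N\ge j$. By Lemma~\ref{l_arc} it
is an arc, and $\vf_j$ is strictly monotone on it. We label each piece by its left
endpoint. For a piece with $N$ cusp flights, this point is the left endpoint of
$I_N$, or the right endpoint of $I_{N+1}$, or a point of some $I_j$ with $j\le N$
at which $\vf_j=\pm(\pi/2-k^{-2})$ for some $k\ge k_0$.

So for each $j$ there are at most four pieces, all with $N\ge j$, that account for
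the first two possibilities and for $k=k_0$. For each $j$ and each $k>k_0$ there are
at most two further pieces, on which $N\ge j$ and $s\le4k^{-2}$. By (a), the sum in
question is at most
\[
 \frac C{\tau_A}\sum_{j\ge0}(j+1)^{-21/20}
 \Bigl(\kappa^{-11/10}+\sum_{k\ge1}\max\{k,\kappa\}^{-11/10}\Bigr)
 \le\frac{C\kappa^{-1/10}}{\tau_A}.\qedhere
\]
\end{proof}

It remains to control the regular pieces. Fix $k_0$, and call a flight
\emph{regular} if it ends in $\Hs_0$. Let $z'$ be a point close to $z\in\M$ with
$r'\ne r$. Its \emph{side} relative to $z$ is $\sigma=\operatorname{sign}(r'-r)$. We
say that $z'$ \emph{diverges} from $z$ if $\sigma(\theta'-\theta)\ge0$. The flight
from $z'$ \emph{crosses} if its endpoints lie strictly on opposite sides of the line
of $z$.

\begin{lem}\label{l_cross}
Every $z\in\M$ has a neighbourhood $U$ with the following properties. To each lifted
wall $A$ hit by a regular flight from $U$ there corresponds a \emph{reference point}
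$z_A\in\overline{\Hs_0}$. These points form a finite subset of $\M$, and for such
flights $\operatorname{dist}(Fz',z_A)\to0$ as $z'\to z$, uniformly in $A$.

Suppose moreover that $z\in\overline{\Hs_0}$, and consider a regular flight from
$z'\in U$ to $A$ with $r(z')\ne r(z)$ and $r(Fz')\ne r(z_A)$.
\begin{enumerate}[(a)]
\item If the flight does not cross, then $A$ is determined by $z$ and $\sigma$, and
the side of $Fz'$ relative to $z_A$ is $-\sigma$.
\item If $z'$ diverges from $z$, then the flight does not cross.
\item If the flight crosses, or if $z'$ diverges from $z$, then $Fz'$ diverges from
$z_A$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{l_corridor}, flights from a small $U$ are of two kinds. Those of the
first kind have bounded length, and for them we let $\ell_A$ be the line of $z$.
Those of the second kind, present only if $z$ is a corridor point, traverse the
corridor, and their length tends to infinity as $U$ shrinks. For them we let
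$\ell_A$ be the far side of the corridor.

There are finitely many walls $A$ of the first kind, and finitely many of the second
kind up to periods of the corridor. Shrinking $U$, we may assume that each of them
(up to periods, for the second kind) is hit by regular flights starting arbitrarily
close to $z$. Any limit of such collisions is a transversal collision with the front
of $A$ by a particle moving along $\ell_A$ in the direction of $z$. A line has at
most one such collision with a short convex arc. We let $z_A$ be the state after it.
This proves the first part.

Now let $z\in\overline{\Hs_0}$. Let $x$ be the coordinate along the line of $z$, and
let $y$ be the signed distance from this line, positive on the right. At the start
of the flight $y$ has the sign $\sigma$, and during the flight it changes by
$\tau\sin(\theta'-\theta)$. This proves (b). The side $\sigma_1$ of $Fz'$ is $+1$ if
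the flight ends on the left of $\ell_A$, and $-1$ if it ends on the right. Flights of
the second kind start outside the corridor and enter it, so they cross. Hence a
flight that does not cross is of the first kind and has $\sigma_1=-\sigma$.

Suppose that two walls are hit by non-crossing regular flights starting arbitrarily
close to $z$ on the same side, say $y>0$. Near the relevant points, the base wall
and these two walls are disjoint Lipschitz graphs $x=f_0(y)$, $x=f_1(y)$, $x=f_2(y)$
over an interval $0<y<h$. The flights stay in this strip and are nearly parallel to
the $x$-axis. So, after relabelling, $f_0<f_1<f_2$. But then a flight from the graph
of $f_0$ to that of $f_2$ meets the graph of $f_1$, which is impossible. After
shrinking $U$, this proves (a).

In both cases of (c), the particle ends its flight moving away from $\ell_A$ or
parallel to it. This means that $\sigma_1(\theta'-\theta)\le0$. The law of
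reflection gives
\[
 \theta(Fz')-\theta(z_A)=2\int_{r(z_A)}^{r(Fz')}\K\,dr-(\theta'-\theta),
\]
and the right side has the sign $\sigma_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_regular}]
Let $n\ge2$, the case $n=1$ being trivial. By Lemma~\ref{l_step}(a), $n$ regular
steps contain at most $n'=n'(n,k_0)$ flights. Given $z\in\M$, apply
Lemma~\ref{l_cross} to $z$, then to its finitely many reference points, and so on,
$n'$ times. We obtain a neighbourhood $U_z$ such that every sequence of at most $n'$
regular flights starting in $U_z$ follows a sequence of reference points. These
points are determined by the walls that are hit, and Lemma~\ref{l_cross} applies to
each flight. By compactness there is $\delta>0$ such that every $W$ with
$|W|\le\delta$ lies in some $U_z$.

The regular pieces of $V$ correspond to the regular pieces $W_i$ of $W$ of order $n$
that lie in the given piece of order one. In each such $W_i$ choose a point none of
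whose collisions has the same coordinate $r$ as its reference point. This excludes
only finitely many points, because $r$ is strictly monotone on u-curves. By
Lemma~\ref{l_cross}(b) and (c), \emph{at most one flight of the chosen point in the
steps $2,\dots,n$ crosses}. We say that $W_i$ has \emph{type} $j$ if this flight
belongs to step $j$, and type $n$ if there is no such flight.

Fix $j$. Among the steps $2,\dots,n$, call those numbered $j-1$, $j$ and $n$
\emph{free}, and call the others \emph{forced}. Let step $l$ be forced. Suppose that
two chosen points of type $j$ lie in the same piece of order $l-1$ and have the same
side at the end of step $l-1$. All their flights in steps $l$ and $l+1$ are regular
and do not cross. By Lemma~\ref{l_cross}(a), they hit the same walls with the same
sides throughout step $l$ and in the first flight of step $l+1$. By
Lemma~\ref{l_arc}, they lie in the same piece of order $l$. They also have the same
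side at the end of step $l$.

Thus a piece of type $j$ is determined by the side at the end of step $1$ and, for
each free step, by the piece selected at that step and the side at its end. We bound
the reciprocal of its expansion in the steps $2,\dots,n$ by a product of two kinds of
factors. By \eqref{e_hypw}, a run of $p$ consecutive forced steps gives a factor at
most $C\Lambda_*^{-p}$. A free step gives the reciprocal of its own least expansion.
By \eqref{e_B}, these reciprocals add up to at most $2B$ over all choices at that
step, whatever the earlier choices were.

There are at most three free steps and at most two runs of forced steps, of total
length at least $n-4$. Summing over the choices, from the last free step to the
first, we find that the pieces of type $j$ contribute at most
$2(2B)^3C^2\Lambda_*^{4-n}$. There are fewer than $n$ types, and the lemma follows.
\end{proof}

\end{document}
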